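\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\ex}{{\rm e}}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Av}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf \Large The Dirac-Nambu-Goto Brane as the Classical Limit\\[1mm]
of a Bunch of Interacting Quanta}

\vspace{6mm}
{\bf Abstract}
\end{center}

It is proved that the Dirac-Nambu-Goto $p$-brane, for any $p$ and any codimension, is the effective theory of a system of $N$ relativistic quanta. The mass of each quantum is determined by the volume spanned by its neighbours. This volume commutes with the momentum of the quantum, so the Hamiltonian has no ordering ambiguity. States that describe a closed brane at the initial time continue to do so, at any velocity, for as long as the classical brane is smooth and does not intersect itself. Error bounds are given for the stress-energy tensor and for the wave packet centroids. On regular triangulations, such states exist as $\hbar\to0$ if and only if $1\ll N\ll\hbar^{-p/(p+1)}$ and the total bare mass tends to zero. This goes beyond a result of Pav\v si\v c, who obtained the brane equation near the initial instant for a brane at rest.

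\section{Introduction}

No generally accepted quantum theory of the Dirac-Nambu-Goto $p$-brane is known for arbitrary $p$, although such objects are central to string theory and to the brane world scenarios. The first test of any candidate is that it should reproduce the classical motion of the brane. The test is not a formality, because the number of degrees of freedom, and with it the zero point energy, grows without bound in the continuum limit.

Pav\v si\v c \cite{P1} (see also \cite{P2,P3}) proposed to begin with a ``flat brane'', a bunch of free particles each described by its own scalar field, and then to couple the fields through a metric in field space. His main result is that the centroids of Gaussian wave packets obey the Dirac-Nambu-Goto equation. The calculation is made near $t=0$ and at vanishing velocity. It gives the equation up to a factor depending on the width of the packets, and the induced metric of the classical brane has to be inserted into the coupling.

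Other approaches cover other parts of the problem. Strings can be put on a light cone lattice \cite{GT}, and classical brane actions can be written as formal limits of particle actions \cite{GP}. For $p=2$ there is the matrix regularization \cite{Hoppe,BFSS}. Its classical equations were compared with those of the membrane in \cite{KT}, and convergence of its semiclassical spectrum was recently shown for a compactified supermembrane \cite{GLR}. Brane motion over finite times has been derived rigorously from {\it classical} wave equations, in codimension one and two \cite{Jerrard,PJM}. The usual coherent state argument for the classical limit \cite{Hepp} can be applied to a regularized brane with a fixed number of constituents, but it gives no bound uniform in that number. We know of no earlier derivation of finite time $p$-brane motion from a quantum Hamiltonian in which the continuum limit is controlled.

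In this paper such a derivation is given. We keep the quanta of the flat brane, label them by the vertices of a triangulation, and turn the mass of each one into an operator built from the volume around it. The Hamiltonian contains no information about any classical solution. We show that its expectation values follow every smooth, closed, oriented, embedded Dirac-Nambu-Goto brane, and we estimate the error. We also find exactly how many quanta can be used: the cells must be small compared with the brane and large compared with $(\hbar/\kappa)^{1/(p+1)}$, where $\kappa$ is the tension. The precise statement is at the end of Sec.~3.

The proof follows the difference between the energy and a current integrated against an extension of the classical solution. This device is borrowed from the work of Jerrard and Smets on the binormal flow \cite{JS}. The use of momentum and oriented volume as joint variables follows Brenier \cite{Brenier} and Duan \cite{Duan}. Related functionals have been used for classical elastic chains \cite{DST} and for quantum mean field limits \cite{GoP}. The lower bounds adapt the zero point energy argument of Simon \cite{Simon} and L\"uscher \cite{Luscher}.

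\section{A classical brane as a unit vector field}

Let $\Sigma$ be a closed oriented $p$-manifold, $p\ge1$, and let space be $\RR^d$, $d>p$. We parametrize a timelike world volume by $X^0=t$ and by the orthogonal trajectories $X(t,\sigma)\in\RR^d$ of its time slices, so that $\dot X\cdot\p_aX=0$. Put
\be
 \gamma_{ab}=\p_aX\cdot\p_bX,\qquad \gamma=\det\gamma_{ab},\qquad \theta=(1-|\dot X|^2)^{1/2}>0 .
\ee
In this gauge the Dirac-Nambu-Goto equations are
\be
 \p_t\Big(\frac{\sqrt\gamma}{\theta}\Big)=0,\qquad
 \p_t\Big(\frac{\sqrt\gamma}{\theta}\dot X\Big)=\p_a\big(\theta\sqrt\gamma\,\gamma^{ab}\p_bX\big).
\label{DNG}
\ee
We fix a smooth solution on $0\le t\le T$ such that every $X(t,\cdot)$ is an embedding, with image $\Gamma_t$. No smallness is assumed. By the first equation, the energy element $\dd\mu=\kappa\sqrt\gamma\,\theta^{-1}\dd^p\sigma$ does not depend on time. The total energy is $E_{\rm cl}=\mu(\Sigma)$.

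Let $\tau$ be the unit tangent $p$-vector of $\Gamma_t$, and define
\be
 v=\dot X,\qquad w=\theta\tau,\qquad U=(v,w)\in\RR^d\oplus\Lambda^p\RR^d .
\ee
Then $|U|=1$ and
\be
 w\,\dd\mu=\kappa\,\p_1X\wedge\dots\wedge\p_pX\,\dd^p\sigma .
\label{wmu}
\ee
We write $\iota_b$ for contraction with a vector $b$, that is, the adjoint of $b\,\wedge$, and $\iota_j$ for contraction with the $j$-th basis vector. Repeated indices $j$ are summed. The gauge condition reads $\iota_vw=0$.

We now extend $U$ off the brane. Let $\dist$ be the distance from $x$ to $\Gamma_t$. In a tube of fixed radius around $\Gamma_t$ the nearest point $\pi_t(x)$ is smooth in $(t,x)$. Choose a smooth non-increasing function $\zeta\ge0$ of $\dist^2$, supported inside the tube and equal to $1-\dist^2$ near the brane, and set
\be
 U(t,x)=\zeta\;U(t,\pi_t(x)).
\ee
The extended field is smooth and compactly supported, and $|U|=\zeta$ and $\iota_vw=0$ hold everywhere. On the brane, $D_t=\p_t+v\cdot\nabla$ is the time derivative at fixed $\sigma$.

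In these variables the equations of motion on $\Gamma_t$ become
\be
 D_tw=\p_jv\wedge\iota_jw,\qquad b\cdot D_tv=\p_jw\cdot(b\wedge\iota_jw)\quad\hbox{for all }b\in\RR^d .
\label{first}
\ee
The first is the time derivative of (\ref{wmu}). To obtain the second, multiply (\ref{DNG}) by a vector field $b(X)$ and integrate by parts:
\[
 \int b\cdot D_tv\,\dd\mu=-\int\theta^2\,{\rm div}_{\Gamma_t}b\;\dd\mu=-\int w\cdot(\p_jb\wedge\iota_jw)\,\dd\mu .
\]
Stokes' theorem for the $(p-1)$-form $\iota_bw$ gives
\[
 0=\int\p_j(\iota_bw)\cdot\iota_jw\,\dd\mu
 =\int\big[w\cdot(\p_jb\wedge\iota_jw)+\p_jw\cdot(b\wedge\iota_jw)\big]\dd\mu .
\]
Since $b$ is arbitrary, the second equation follows.

A piece of some other brane, located at $x$, will be described by a vector $n=(u,z)\in\RR^d\oplus\Lambda^p\RR^d$ with $|n|\le1$. We measure its deviation from the classical solution by
\be
 \eps=1-n\cdot U=\tfrac12|n-U|^2+\tfrac12(1-|n|^2)+\tfrac12(1-\zeta^2).
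\label{eps}
\ee
The three terms are non-negative, and the last is at least a positive multiple of $\min(\dist^2,1)$. For a smooth compactly supported field $V=(A,B)$ with values in $\RR^d\oplus\Lambda^p\RR^d$, let
\be
 Q_V(t,x,n)=n\cdot(\p_t+u\cdot\nabla)V-z\cdot(\p_jA\wedge\iota_jz)-\p_jB\cdot(u\wedge\iota_jz).
\label{Q}
\ee
This expression will arise from the Heisenberg equations. We will now show that
\be
 |Q_U|\le C\eps,\qquad\quad |Q_{fU}|\le C\eps^{1/2}\quad\hbox{for smooth $f$ with } D_tf=0 .
\label{Qbound}
\ee

Put $\alpha=u-v$, $\beta=z-w$. Differentiating $\iota_vw=0$ gives
\[
 w\cdot(\p_jv\wedge\iota_jz)+\p_jw\cdot(v\wedge\iota_jz)=0 .
\]
We add this to $Q_U$ and expand in $\alpha$ and $\beta$:
\begin{align}
 Q_U={}&\tfrac12D_t\zeta^2+\tfrac12\alpha\cdot\nabla\zeta^2
 +\big[\alpha\cdot D_tv-\p_jw\cdot(\alpha\wedge\iota_jw)\big]\nonumber\\
 &+\beta\cdot\big[D_tw-\p_jv\wedge\iota_jw\big]+O(|n-U|^2).
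\label{Qexp}
\end{align}
In the tube, $D_t\dist^2=2(x-\pi_t(x))\cdot\big(v(x)-v(\pi_t(x))\big)$, so the first term is $O(\dist^2)$. The coefficients of the terms linear in $\alpha,\beta$ vanish on $\Gamma_t$, by (\ref{first}) and because $\nabla\zeta=0$ there. These terms are therefore $O(\dist\,|n-U|)$. Outside the tube $Q_U=0$. Together with (\ref{eps}) this proves the first bound. The second follows from $\eps\le2$ and the identity
\[
 Q_{fU}=fQ_U+(n\cdot U)\,\alpha\cdot\nabla f-\p_jf\,\big[\beta\cdot(v\wedge\iota_jz)+w\cdot(\alpha\wedge\iota_jz)\big],
\]
in which $D_tf=0$ and $\iota_vw=0$ have been used.

\section{Beyond the flat brane: a bunch of quanta with dynamical masses}

The flat brane of Ref.~\cite{P1} is described by scalar fields $\varphi_r$, $r=1,\dots,N$. On the states with one quantum of each field,
\be
 |\psi\rangle=\int\dd x_1\cdots\dd x_N\;\psi(x_1,\dots,x_N)\,a_1^\dagger(x_1)\cdots a_N^\dagger(x_N)|0\rangle,
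\ee
the normal ordered Hamiltonian acts as $\sum_r(P_r^2+m^2)^{1/2}$. Here $x_r$ is the Newton-Wigner position and $P_r=-i\hbar\nabla_r$. We work in this Hilbert space, $L^2(\RR^{dN})$.

To reach finite times the interaction of Ref.~\cite{P1} has to be changed. For a common mass $m$ and an invertible field space metric that is independent of the fields and of the spacetime point, every field still obeys the free Klein-Gordon equation (Sec.~5 of \cite{P1}). All the operators $\int\dd k\,k\,a_r^\dagger(k)a_s(k)$ are then conserved, so the parts of the brane cannot exchange momentum. We let the masses depend on the configuration instead.

Let $r$ label the vertices of a triangulated closed oriented $p$-manifold. The number of neighbours of a vertex is assumed to stay below a fixed bound. A positively oriented simplex $S=[r_0,\dots,r_p]$ has the oriented volume
\begin{align}
 Z_S&=\frac1{p!}(x_{r_1}-x_{r_0})\wedge\dots\wedge(x_{r_p}-x_{r_0})\nonumber\\
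 &=\frac1{p!}\sum_{i=0}^p(-1)^i\,x_{r_0}\wedge\dots\wedge\widehat{x_{r_i}}\wedge\dots\wedge x_{r_p},
\end{align}
where the hat marks an omitted factor. The last sum runs over the faces of $S$. When we sum over all $S$ containing $r$, each face containing $r$ occurs twice, with opposite signs. The share of the volume belonging to $r$ is therefore
\be
 Z_r\equiv\frac1{p+1}\sum_{S\ni r}Z_S=\frac1{(p+1)!}\sum_{S\ni r}\pm\,x_{r_1}\wedge\dots\wedge x_{r_p},
\label{Zr}
\ee
where $r_1,\dots,r_p$ are the other vertices of $S$ and the sign is the orientation of $[r,r_1,\dots,r_p]$. This is the familiar fact that a vector area depends only on the boundary. For us it means that {\it $Z_r$ does not contain $x_r$, and so commutes with $P_r$}.

We can thus define, without any choice of ordering,
\be
 h_r=\big(P_r^2+\kappa^2|Z_r|^2+m^2\big)^{1/2},\qquad n_r=(u_r,z_r)=\frac{(P_r,\kappa Z_r)}{h_r},
\ee
with a bare mass $m>0$. Our Hamiltonian is
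\be
 H=\sum_rh_r+R,\qquad R=g\sum_{{\rm edges}\ rs}|x_r-x_s|^{p+1},
\label{H}
\ee
where $g>0$ is any fixed constant. Setting $\kappa=g=0$ would give back the flat brane. The term $R$ suppresses long spikes of small volume, a known defect of triangulated surfaces \cite{ADF}. On a smooth, evenly triangulated brane it is of order $N^{-1/p}$ and disappears in the continuum limit. The velocity operator of the $r$-th quantum is $(i/\hbar)[H,x_r]=u_r$, and $|u_r|\le1$.

In Appendix A we show that $H$ is essentially self-adjoint, and that the evolution preserves the space ${\cal D}$ of states with finite $\av{P_r^2}$ and $\av{|x_r|^{2p+2}}$ for all $r$. All states below are normalized and belong to ${\cal D}$.

Two more properties of $Z_r$ will be needed. First, by (\ref{Zr}), $Z_r$ is affine in the position of each neighbour $s$, with
\be
 (b\cdot\nabla_s)Z_r=b\wedge M_{rs},\qquad M_{rs}=-M_{sr} .
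\label{M}
\ee
Here $(p+1)!\,M_{rs}$ is the sum of $\pm x_{r_2}\wedge\dots\wedge x_{r_p}$ over the simplices containing $r$ and $s$, with the sign of $[r,s,r_2,\dots,r_p]$. Let $\ell_r$ be the largest distance between two neighbours of $r$. Since $Z_r$ is invariant under translations and covariant under linear maps,
\[
 \sum_sM_{rs}=0,\qquad \sum_sx_s^jM_{rs}=\iota_jZ_r,\qquad |M_{rs}|\le C\ell_r^{p-1},\qquad |Z_r|\le C\ell_r^p .
\]
Choose for each $r$ one neighbour $r^*$. Taylor expansion about $x_{r^*}$ then gives, for any $f$ with bounded second derivatives and in every configuration,
\be
 \sum_sf(x_s)M_{rs}=\p_jf(x_{r^*})\,\iota_jZ_r+O(\ell_r^{p+1}),\qquad \sum_r\ell_r^{p+1}\le CR .
\label{Taylor}
\ee

Second, $Z_r$ does not commute with the momenta of the neighbours. For any simplex $[r,r_1,\dots,r_p]$, any orthonormal vectors $b_1,\dots,b_p$ and any $\lambda>0$, Appendix C gives
\be
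 \sum_{i=1}^p|P_{r_i}|+\lambda\,|Z_r\cdot(b_1\wedge\dots\wedge b_p)|\ \ge\ c\,(\lambda\hbar^p)^{1/(p+1)} .
\label{unc}
\ee
Taking $\lambda=\kappa$ and summing over $r$, we find the zero point bound
\be
 H\ge cN\hbar^{p/(p+1)} .
\label{zp}
\ee

The local observables of the system are
\be
 {\cal O}[f,F]=\tfrac12\sum_r\big\{f(x_r),\,h_rF(n_r)\big\},
\ee
where the braces denote the anticommutator, $f$ is real, smooth and compactly supported, and $F$ is real and smooth on the closed unit ball. The choices
\be
 F=1,\qquad F=u^i,\qquad F=u^iu^k-\iota_iz\cdot\iota_kz
\ee
give the smeared components $T^{00}$, $T^{0i}$, $T^{ik}$ of the stress-energy tensor. At $n=U$ they reduce to those of the Dirac-Nambu-Goto brane per unit energy. The components of $z$ give the current of oriented volume, and $F=|\iota_uz|^2$ measures the violation of the momentum constraint.

Consider a sequence of systems and initial states with $\hbar\to0$, in which the triangulation and $m$ may vary while $\kappa$ and $g$ are fixed. We say that the states {\it represent the brane at time $t$} if, for all $f$ and $F$,
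\be
 \av{H}\to E_{\rm cl},\qquad
 \av{{\cal O}[f,F]}_t\to{\cal O}_{\rm cl}[f,F](t)\equiv\int_\Sigma f(X)\,F\big(U(t,X)\big)\,\dd\mu .
\ee
We introduce the small parameters
\be
 a=N^{-1/p},\qquad \delta=\frac{\hbar}{a^{p+1}},\qquad \eta=a+\delta+(Nm)^2 .
\ee
A family of triangulations of $\Sigma$, with vertices $\sigma_r$, is called {\it regular} if every simplex has measure $\mu(S)\ge ca^p$ and is the image of the standard simplex under a smooth map with first derivatives $O(a)$ and second derivatives $O(a^2)$. Such families are obtained by edgewise subdivision \cite{EG} of a fixed smooth triangulation \cite{Wh}. We write $X_r(t)=X(t,\sigma_r)$.

\medskip
\noindent{\bf Theorem.} {\it Let $X$ be a solution as in Sec.~2, and let the states evolve with the Hamiltonian (\ref{H}).

(i) States that represent the brane at $t=0$ represent it at every $t\in[0,T]$.

(ii) Such states can exist only if
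\be
 N\to\infty,\qquad N\hbar^{p/(p+1)}\to0,\qquad Nm\to0,
\label{window}
\ee
that is, only if $\eta\to0$.

(iii) On regular triangulations of $\Sigma$ these conditions are also sufficient. If $\delta\le1$ and $Nm\le1$, the product of Gaussian wave packets (\ref{psi0}) satisfies $|\av H-E_{\rm cl}|\le C\eta$ and, for all $t\in[0,T]$,
\be
 \big|\av{{\cal O}[f,F]}_t-{\cal O}_{\rm cl}[f,F](t)\big|\le C\eta^{1/2},
\label{rate1}
\ee
\be
 \frac1N\sum_r\big\langle\,|x_r-X_r(t)|^2+|u_r-\dot X_r(t)|^2\,\big\rangle_t\le\frac{C\eta}{Nm}.
\label{rate2}
\ee}

Here and in Secs.~4--6, the constants $C$, $c>0$ and those in $O(\cdot)$ may depend on the classical solution, on $\kappa$ and $g$, on the bounds assumed for the triangulations, on the test functions, and on an upper bound for $\av H$. They do not otherwise depend on the state, and they do not depend on $N$, $\hbar$, $m$ or $t$.

\section{Towards the classical limit: evolution of the expectation values}

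Put $\rho=(N\hbar)^{1/2}$. At bounded energy, Eq.~(\ref{zp}) gives $\rho^2\le C\hbar^{1/(p+1)}$, so $\rho\to0$ as $\hbar\to0$. We assume $\rho\le1$.

In order to use the pointwise inequalities of Sec.~2, we express expectation values as integrals over positive measures. Fix $r$, and let $\hat x$ denote all positions other than $x_r$. With $\phi_y(x)=(\pi\rho^2)^{-d/4}\ex^{-|x-y|^2/2\rho^2}$, define the probability measure
\be
 \dd\nu_r=\Big|\int\phi_y(x_r)\,\ex^{-ik\cdot x_r/\hbar}\,\psi(x_r,\hat x)\,\dd x_r\Big|^2\,
 \frac{\dd y\,\dd k\,\dd\hat x}{(2\pi\hbar)^d}.
\label{nu}
\ee
This is the Husimi distribution of the $r$-th quantum, jointly with the exact positions of the others. By Plancherel's theorem, $(y,\hat x)$ is distributed as $(x_r,\hat x)$ with an independent centred Gaussian of width $O(\rho)$ added to $x_r$. Under $\nu_r$ we put $h=(k^2+\kappa^2|Z_r|^2+m^2)^{1/2}$ and $n=(k,\kappa Z_r)/h$, and we define the energy weighted sum
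\be
 \Av{\Phi}=\sum_r\int h\,\Phi(y,n)\,\dd\nu_r .
\ee

Two estimates are proved in Appendix B. If $G(k,\hat x)$ has Lipschitz constant $L$ in $k$, then
\be
 \Big|\av{G(P_r,\hat x)}-\int G\,\dd\nu_r\Big|\le\frac{CL\hbar}{\rho}.
\label{Hus1}
\ee
For the local observables,
\be
 \av{{\cal O}[f,F]}=\Av{fF}+O(\rho),
\label{Hus2}
\ee
and the same holds when the anticommutator is replaced by Weyl ordering. Note that $hF(n)$ is Lipschitz in $k$ with a constant depending only on $F$, and that $N\hbar/\rho=\rho$. In particular $\Av1=\sum_r\av{h_r}+O(\rho)\le C$.

We also need a version in which $f$ is evaluated at the neighbour $r^*$. If $|F(n)|\le C|z|$, then
\be
 \sum_r\av{f(x_{r^*})\,h_rF(n_r)}=\Av{fF}+O(\rho+\av R).
\label{Hus3}
\ee
Indeed, by (\ref{Hus1}) the left side is $\sum_r\int f(x_{r^*})hF\,\dd\nu_r+O(\rho)$. Replacing $f(x_{r^*})$ by $f(y)$ costs at most
\[
 C\sum_r\int|y-x_{r^*}|\,|Z_r|\,\dd\nu_r\le C\sum_r\big\langle(|x_r-x_{r^*}|+\rho)\,|Z_r|\big\rangle\le C(\av R+\rho),
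\]
where we used $|Z_r|\le C\ell_r^p$ in the first term and $\kappa|Z_r|\le h_r$ in the second.

For a field $V=(A,B)$ as in Sec.~2, consider the current
\be
 J[V]=\sum_rJ_r,\qquad J_r=\tfrac12\{P_r^j,A^j(t,x_r)\}+\kappa Z_r\cdot B(t,x_r).
\ee
It is a finite sum of observables ${\cal O}[f,F]$ with linear $F$, so $\av{J[V]}=\Av{n\cdot V}+O(\rho)$. We will now show that
\be
 \frac{\dd}{\dd t}\av{J[V]}=\Av{Q_V}+O(\rho+\av R).
\label{master}
\ee
By Appendix A, the left side is $\av{J[\p_tV]}+\av{(i/\hbar)[H,J[V]]}$. The first term equals $\Av{n\cdot\p_tV}+O(\rho)$. The commutator has three parts.

\medskip
{\it The edge term.} We have
\[
 \frac i\hbar[R,J[V]]=-g(p+1)\sum_{{\rm edges}\ rs}|x_r-x_s|^{p-1}(x_r-x_s)\cdot\big(A(x_r)-A(x_s)\big).
\]
This function is bounded in absolute value by $CR$.

\medskip
{\it The commutator of $h_r$ with $J_r$.} Here $\hat x$, and hence $Z_r$, is a parameter. If $V(x)=\int\tilde V(q)\,\ex^{iq\cdot x}\dd q$, then
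\[
 J_r=\int\dd q\;\tilde V(q)\cdot\ex^{iq\cdot x_r/2}\,h_rn_r\,\ex^{iq\cdot x_r/2} .
\]
Let $h_\pm$ be $h_r$ with $P_r$ replaced by $P_r\pm\hbar q/2$. Moving $h_r$ through the exponentials gives
\be
 \frac i\hbar[h_r,J_r]=\int\dd q\;i\tilde V(q)\cdot\ex^{iq\cdot x_r/2}\,\frac{h_+-h_-}{\hbar}\,h_rn_r\,\ex^{iq\cdot x_r/2}.
\label{self}
\ee
Now $(h_+-h_-)/\hbar=2q\cdot P_r/(h_++h_-)$. Since $h_r$ is convex and 1-Lipschitz in $P_r$, we have $2h_r\le h_++h_-\le2h_r+\hbar|q|$. It follows that
\[
 \Big|\frac{h_+-h_-}{\hbar}-q\cdot u_r\Big|\,h_r\le\frac{\hbar|q|^2}{2}.
\]
Up to an operator of norm $O(\hbar)$, the right side of (\ref{self}) is thus the Weyl ordering of $h_r\,n_r\cdot(u_r\cdot\nabla)V(x_r)$. By (\ref{Hus2}), the sum over $r$ contributes $\Av{n\cdot(u\cdot\nabla)V}+O(\rho)$.

\medskip
{\it The commutator of $h_r$ with $J_s$, $s\ne r$.} This vanishes unless $s$ is a neighbour of $r$, and it can be computed exactly. The first part of $J_s$ is a first order differential operator in $x_s$, and the second part is affine in $x_r$. Using (\ref{M}), we get
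\[
 \frac i\hbar[h_r,J_s]=-\kappa\,z_r\cdot\big(A(x_s)\wedge M_{rs}\big)-\kappa\,B(x_s)\cdot(u_r\wedge M_{rs}).
\]
Every factor is a function of the commuting operators $P_r$ and $\hat x$, and so is $\ell_r$. We may therefore apply (\ref{Taylor}) as to ordinary functions:
\[
 \sum_{s\ne r}\frac i\hbar[h_r,J_s]
 =-h_r\Big[z_r\cdot\big(\p_jA(x_{r^*})\wedge\iota_jz_r\big)+\p_jB(x_{r^*})\cdot(u_r\wedge\iota_jz_r)\Big]+O(\ell_r^{p+1}).
\]
By (\ref{Hus3}), the sum over $r$ yields the last two terms of $\Av{Q_V}$, with an error $O(\rho+\av R)$. This completes the proof of (\ref{master}).

\medskip
Let us now take $V=U$ and define the {\it excess energy}
\be
 \Delta(t)=\av H-\av{J[U]}_t=\Av\eps+\av R+O(\rho).
\label{Delta}
\ee
For a suitable constant $C_0$ we have $\Delta+C_0\rho\ge\Av\eps+\av R+\rho$. Since $\av H$ is conserved, Eqs.~(\ref{master}) and (\ref{Qbound}) give
\[
 |\dot\Delta|\le C\big(\Av\eps+\av R+\rho\big)\le C(\Delta+C_0\rho).
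\]
By Gronwall's inequality,
\be
 \Av\eps_t+\av R_t\le C\eta_0,\qquad \eta_0\equiv|\Delta(0)|+\rho,\qquad 0\le t\le T .
\label{stab}
\ee
This holds for every state of bounded energy, entangled or not, with a constant independent of the number of quanta. Note also that $\eta_0\le C$, by (\ref{Delta}).

\section{The effective brane: stress-energy tensor and wave packet centroids}

Fix $f$, $F$ and a time $t_1$. Let $f_1(t,x)$ solve $D_tf_1=0$ with the final value $f_1=fF(U)$ at $t_1$, and put $V=f_1U$. Since $f_1(t,X(t,\sigma))$ and $\mu$ do not depend on time,
\be
 \int(U\cdot V)(0,X(0,\sigma))\,\dd\mu={\cal O}_{\rm cl}[f,F](t_1).
\label{transport}
\ee
From (\ref{eps}) we have $|F(n)-F(U)\,n\cdot U|\le C\eps^{1/2}$. From (\ref{stab}) and the Cauchy-Schwarz inequality we have $\Av{\eps^{1/2}}\le C\eta_0^{1/2}$. Eq.~(\ref{Hus2}) then shows that at time $t_1$ the expectation values of ${\cal O}[f,F]$ and $J[V]$ differ by $O(\eta_0^{1/2})$. By (\ref{master}) and the second bound in (\ref{Qbound}), the time derivative of $\av{J[V]}$ is also $O(\eta_0^{1/2})$. Therefore
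\be
 \av{{\cal O}[f,F]}_{t_1}=\av{J[V]}_0+O(\eta_0^{1/2}).
\label{prop}
\ee

If the states represent the brane at $t=0$, then $\av{J[U]}_0\to\int|U|^2\dd\mu=E_{\rm cl}$, so $\eta_0\to0$. Moreover $\av{J[V]}_0$ tends to (\ref{transport}). Thus (\ref{prop}) proves part (i) of the Theorem.

We turn to part (iii). On a regular triangulation let $\mu_r=\sum_{S\ni r}\mu(S)/(p+1)$. Then $\sum_r\mu_r=E_{\rm cl}$ and $ca^p\le\mu_r\le Ca^p$. Write $(v_r,w_r)=U(0,X_r(0))$, and take the initial state
\be
 \psi(0)=\prod_r(\pi\delta a^2)^{-d/4}\exp\Big[-\frac{|x_r-X_r(0)|^2}{2\delta a^2}+\frac i\hbar\,\mu_rv_r\cdot x_r\Big].
\label{psi0}
\ee
The momentum $P_r$ has mean $\mu_rv_r$ and variance $d\hbar^2/(2\delta a^2)=O(\delta a^{2p})$.

The positions are independent and $Z_r$ is affine in each of them, so $\av{Z_r}$ is the value of $Z_r$ at the centres of the packets. Pulled back to the standard simplex, the embedding has first derivatives $O(a)$, and these differ by $O(a^2)$ from those of its affine interpolation. Integrating (\ref{wmu}) over the simplices around $r$ therefore gives
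\[
 \kappa\av{Z_r}=\mu_rw_r+O(a^{p+1}).
\]
The edges have means $O(a)$ and Gaussian fluctuations of size $\delta^{1/2}a\le a$. Hence the variance of $Z_r$ is $O(\delta a^{2p})$, and $\av R=O(Na^{p+1})=O(a)$.

Since $|v_r|^2+|w_r|^2=1$ and $m/\mu_r\le CNm$, we obtain $\av{h_r^2}=\mu_r^2(1+O(\eta))$. Jensen's inequality gives
\[
 \mu_r(1-Ca)\le\big|\av{(P_r,\kappa Z_r)}\big|\le\av{h_r}\le\av{h_r^2}^{1/2}\le\mu_r(1+C\eta).
\]
Consequently $\av H=E_{\rm cl}+O(\eta)$. For any test field, the independence of $x_r$ and $Z_r$ gives
\be
 \av{J[V]}_0=\sum_r\Big(\mu_rv_r\cdot\av{A(x_r)}+\kappa\av{Z_r}\cdot\av{B(x_r)}\Big)=\int U\cdot V\,\dd\mu+O(a).
\label{J0}
\ee
In particular $\Delta(0)=O(\eta)$. Also $\rho=(\delta a)^{1/2}\le\min(1,\eta)$, so $\eta_0\le C\eta$. Eqs.~(\ref{transport}), (\ref{prop}) and (\ref{J0}) now yield (\ref{rate1}).

It remains to follow the individual quanta. Let
\[
 Y=\frac1N\sum_r\av{|x_r-X_r|^2},\qquad W=\frac1N\sum_r\av{|u_r-\dot X_r|^2}.
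\]
Since $u_r$ is the velocity operator,
\[
 \dot Y=\frac2N\sum_r{\rm Re}\,\av{(x_r-X_r)\cdot(u_r-\dot X_r)}\le Y+W .
\]
The function $|u-\dot X_r|^2$ has Lipschitz constant at most $C/m$ in $k$. By (\ref{Hus1}), we can compute $W$ with the measures $\nu_r$, up to an error $C\hbar/(\rho m)=C\rho/(Nm)$. Using $\dot X_r=v(t,X_r)$, Eq.~(\ref{eps}) and $h\ge m$, we have
\[
 |u-\dot X_r|^2\le2|u-v(t,y)|^2+C|y-X_r|^2\le\frac{4h\eps}{m}+C|y-X_r|^2 .
\]
Thus
\[
 W\le C(Y+\rho^2)+\frac{C(\Av\eps+\rho)}{Nm}\le CY+\frac{C\eta}{Nm}.
\]
Since $Y(0)=O(\delta a^2)$, Gronwall's inequality gives (\ref{rate2}), and part (iii) is proved.

The choice $Nm=(a+\delta)^{1/2}$ makes the right sides of both (\ref{rate1}) and (\ref{rate2}) of order $(a+\delta)^{1/2}$. The centroids $\av{x_r}$ and their velocities then converge, in mean square over $r$, to those of the classical brane, and the mean square spread of the packets tends to zero. If in addition $N\sim\hbar^{-p/(p+2)}$, both bounds are $O(\hbar^{1/(2p+4)})$.

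\section{Further analysis of the limit: how many quanta a brane can contain}

We will now prove part (ii), for arbitrary states and without assuming that the triangulations are regular. Suppose that the states represent the brane at $t=0$. Then $\Delta(0)\to0$ and $\rho\to0$, so by (\ref{Delta})
\be
 \Av\eps\to0,\qquad \av R\to0 .
\label{small}
\ee

For every $y$, the $p$-vector $w(0,y)$ is simple or zero. Because $d>p$, there are orthonormal vectors with $b_1\wedge\dots\wedge b_p$ orthogonal to it. Let $|Z|_y$ denote the distance of $Z$ from the multiples of $w(0,y)$. Then $|Z\cdot(b_1\wedge\dots\wedge b_p)|\le|Z|_y$, and (\ref{unc}) implies
\[
 \sum_i|P_{r_i}|+\lambda|Z_r|_y\ge c(\lambda\hbar^p)^{1/(p+1)} .
\]
We evaluate this inequality on the vector $\phi_y(x_r)\psi$ and integrate over $y$. The factor $\phi_y(x_r)$ commutes with $P_{r_i}$ and $Z_r$, and $\int\phi_y^2\,\dd y=1$, so
\[
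 \sum_i\av{|P_{r_i}|}+\lambda\int|Z_r|_y\,\dd\nu_r\ge c(\lambda\hbar^p)^{1/(p+1)} .
\]
Under the integral, $\kappa|Z_r|_y\le h|z-w|\le h(2\eps)^{1/2}$. Summing over $r$, we find
\[
 N(\lambda\hbar^p)^{1/(p+1)}\le C\big(1+\lambda\Av\eps^{1/2}\big).
\]
Since $m>0$, we have $\eps>0$ and may take $\lambda=\Av\eps^{-1/2}$. The result is
\be
 \Av\eps\ge c\,(N^{p+1}\hbar^p)^2=c\,\delta^{2p}.
\label{low1}
\ee

Next, (\ref{eps}) gives $2\eps\ge1-|n|^2=m^2/h^2$. Hence
\be
 (Nm)^2=\Av{m/h}^2\le2\Av1\Av\eps\le C\Av\eps .
\label{low2}
\ee

Finally, $\kappa\sum_r\av{Z_r\cdot w(0,x_r)}$ tends to $\int\theta^2\dd\mu>0$. On the other hand, by H\"older's inequality,
\[
 \sum_r\av{|Z_r|}\le C\sum_r\av{\ell_r^p}\le CN^{1/(p+1)}\av R^{p/(p+1)} .
\]
For all sufficiently small $\hbar$ we therefore have
\be
 \av R\ge cN^{-1/p}.
\label{low3}
\ee
Eqs.~(\ref{small})--(\ref{low3}) imply (\ref{window}). The proof of the Theorem is complete.

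\section{Conclusion}

We have shown that the picture of a brane as a bunch of interacting quanta, proposed in Ref.~\cite{P1}, can be made to yield the full nonlinear Dirac-Nambu-Goto dynamics. The interaction that achieves this gives each quantum a mass built from the oriented volume around it. One Hamiltonian serves for all solutions of a given topology, and the induced metric is an outcome of the dynamics. The result holds in every dimension and codimension, at relativistic velocities, and on any compact time interval preceding the first singularity or self-intersection. It includes the closed oriented 3-branes of the brane world scenarios.

We have also determined the range of validity of this description. There must be many quanta, and the energy per quantum must be large compared with $(\kappa\hbar^p)^{1/(p+1)}$. If the second condition fails, the zero point fluctuations of the tangent planes prevent every state from representing the classical brane with tension $\kappa$.

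The Hamiltonian (\ref{H}) is defined in a given Lorentz frame, and Lorentz covariance is obtained only for the limiting equations. We have not constructed a continuum quantum theory at fixed $\hbar$. Eq.~(\ref{zp}) shows that this would require a renormalization. We do not claim that the rates (\ref{rate1}) and (\ref{rate2}) are optimal, and we leave open whether the result survives at $g=0$ or past a self-intersection.

\appendix
\section*{Appendix A: Hamilton operator and the Heisenberg equations}

In this appendix the constants may depend on $N$, $\hbar$ and $m$. The operator
\[
 K=1+\sum_r\big(P_r^2+|x_r|^{2p+2}\big)
\]
is essentially self-adjoint on the Schwartz space ${\cal S}$. Its form domain is ${\cal D}$, with the norm $\|\psi\|_{\cal D}=\|K^{1/2}\psi\|$. We use the commutator theorem (\cite{FL}; Theorem X.37 of \cite{RS}): if $H$ is symmetric on a core of a self-adjoint operator $K\ge1$, and on that core
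\[
 \|H\psi\|\le C\|K\psi\|,\qquad |\av{H\psi,K\psi}-\av{K\psi,H\psi}|\le C\|K^{1/2}\psi\|^2,
\]
then $H$ is essentially self-adjoint there.

Since $\|h_r\psi\|^2=\av{P_r^2+\kappa^2|Z_r|^2+m^2}$ and $R$ has degree $p+1$, we even have $\|H\psi\|\le C\|\psi\|_{\cal D}$. The non-zero commutators with the terms of $K$ are of three kinds.

First, $[R,P_s^2]=i\hbar\{P_s,\nabla_sR\}$, where $\nabla_sR$ grows with degree $p$. Second, $[h_r,P_s^2]=i\hbar\{P_s,\nabla_sh_r\}$ for $s\ne r$, where $\nabla_sh_r$ is a function of $P_r$ and $\hat x$ bounded by $C\ell_r^{p-1}$. Third, $|x_r|^{2p+2}$ is a linear combination of squares of monomials $\chi(x_r)$ of degree $p+1$, and $[h_r,\chi^2]=\{\chi,[h_r,\chi]\}$. Here $[h_r,\chi]$ is a sum of momentum derivatives of $h_r$, of order at least one, multiplied on the right by monomials of degree at most $p$. These derivatives are bounded because $m>0$.

In each case we have an anticommutator of two operators bounded from ${\cal D}$ to $L^2$. The theorem therefore applies, and ${\cal D}$ lies in the domain of $H$.

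To see that ${\cal D}$ is invariant, let $K_\lambda=K(1+\lambda K)^{-1}$, $\lambda>0$. The commutator form of $H$ with $K_\lambda$ in the state $\psi$ equals that of $H$ with $K$ in the state $(1+\lambda K)^{-1}\psi$. It is thus bounded by $C\av{K_\lambda}$. Gronwall's inequality and the limit $\lambda\to0$ give $\|\psi(t)\|_{\cal D}\le\ex^{C|t|}\|\psi(0)\|_{\cal D}$.

It follows that $\psi(t)$ is continuously differentiable in $L^2$ and weakly continuous in ${\cal D}$. The operators ${\cal A}=J[V]$ and ${\cal A}=|x_r-X_r(t)|^2$ are symmetric, bounded from ${\cal D}$ to $L^2$, and smooth in $t$ in that norm. In the difference quotient of $\av{\cal A}$, a strongly convergent factor is then paired with a weakly convergent one, and we obtain
\[
 \frac{\dd}{\dd t}\av{\cal A}=\av{\p_t{\cal A}}+\frac i\hbar\big(\av{H\psi,{\cal A}\psi}-\av{{\cal A}\psi,H\psi}\big).
\]
The right side is a continuous form on ${\cal D}$. The commutator formulas of Secs.~4 and 5, which are computed on ${\cal S}$, therefore hold on ${\cal D}$.

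\section*{Appendix B: Phase space distribution of a single quantum}

We fix $\hat x$, write $x=x_r$, $P=P_r$, and integrate over $\hat x$ at the end. Integration over $k$ in (\ref{nu}) gives
\[
 \int\ex^{iq\cdot y}G(k)\,\dd\nu_r=\int\dd y\;\ex^{iq\cdot y}\av{\phi_y\,G(P)\,\phi_y}.
\]
In the kernel of this operator we use the Gaussian integral
\[
 \int\dd y\;\ex^{iq\cdot y}\phi_y(x)\phi_y(x')=\ex^{-\rho^2|q|^2/4}\,\ex^{iq\cdot(x+x')/2}\,\ex^{-|x-x'|^2/4\rho^2}.
\]
The last factor replaces $G$ by its convolution $G_\rho$ with a centred Gaussian of variance $\hbar^2/2\rho^2$ per component. Thus
\[
 \int\ex^{iq\cdot y}G(k)\,\dd\nu_r=\ex^{-\rho^2|q|^2/4}\,\av{\ex^{iq\cdot x/2}G_\rho(P)\,\ex^{iq\cdot x/2}},
 \qquad |G_\rho-G|\le\frac{CL\hbar}{\rho}.
\]
The case $q=0$ is (\ref{Hus1}).

Now let $G=hF(n)$, so that $|G|\le Ch$ and $L\le C$, and let $f(x)=\int\tilde f(q)\,\ex^{iq\cdot x}\dd q$. The Weyl ordering of $fG$ is
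\[
 (fG)_{\rm W}=\int\dd q\;\tilde f(q)\,\ex^{iq\cdot x/2}G(P)\,\ex^{iq\cdot x/2}.
\]
By the Cauchy-Schwarz inequality and $h_\pm\le h_r+\hbar|q|/2$,
\[
 \big|\av{\ex^{iq\cdot x/2}G(P)\,\ex^{iq\cdot x/2}}\big|\le C\big(\av{h_r}+\hbar|q|\big).
\]
Since $1-\ex^{-\rho^2|q|^2/4}\le\rho|q|$ and $\tilde f$ decays rapidly, we conclude that
\[
 \Big|\av{(fG)_{\rm W}}-\int f(y)\,G\,\dd\nu_r\Big|\le C\Big(\rho\av{h_r}+\frac\hbar\rho\Big).
\]
The products $f(x)G(P)$ and $G(P)f(x)$ are given by the same integral as $(fG)_{\rm W}$, with $G(P\mp\hbar q/2)$ in place of $G(P)$. They differ from it by $O(\hbar)$ in norm. Summation over $r$, with $N\hbar=\rho^2$, gives (\ref{Hus2}) for both orderings.

\section*{Appendix C: An uncertainty relation for the volume}

For an integer $k\ge1$, the form sum $|-i\p_y|+|y|^{1/k}$ on $L^2(\RR)$ has compact resolvent and no zero mode. It is therefore bounded below by a positive constant. Translating and rescaling $y$, we find that for every $c>0$ there is $c'>0$ such that
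\[
 |-i\hbar\p_y|+c\,|\alpha y+\beta|^{1/k}\ge c'\,|\hbar\alpha|^{1/(k+1)}
\]
for all real $\alpha$ and $\beta$.

Let $y_i=b_i\cdot x_{r_i}$, and regard the remaining orthogonal coordinates as parameters. The function $\Phi=\lambda Z_r\cdot(b_1\wedge\dots\wedge b_p)$ is affine in each $y_i$. Only one simplex in (\ref{Zr}) contains all of $r_1,\dots,r_p$, so
\[
 \p_{y_1}\cdots\p_{y_p}\Phi=\pm\frac{\lambda}{(p+1)!}.
\]
Put $\Phi_0=\Phi$ and $\Phi_k=\hbar\,\p_{y_k}\Phi_{k-1}$. We apply the one-dimensional inequality in the variable $y_k$, and use $|P_{r_k}|\ge|-i\hbar\p_{y_k}|$. Starting from $c_0=1$, this gives
\[
 |P_{r_k}|+c_{k-1}|\Phi_{k-1}|^{1/k}\ge c_k|\Phi_k|^{1/(k+1)},\qquad k=1,\dots,p,
\]
with numerical constants $c_k>0$. When these inequalities are added, the intermediate terms cancel. Since $|\Phi_p|=\lambda\hbar^p/(p+1)!$, the result is (\ref{unc}).

\end{document}
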